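\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\tRic}{\widetilde{\rm Ric}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\diag}{diag}

\title[Calabi estimate without torsion bounds]{A sharp Calabi estimate without torsion bounds for flows of Hermitian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a $C^1$ estimate for uniformly equivalent curves of Hermitian metrics under a single quadratic growth condition, whose constant is optimal. We deduce that the second Chern-Ricci flow converges from every initial metric on a compact Chern-flat manifold. We also remove the torsion assumption from the Calabi estimate for the positive Hermitian curvature flow and the type IIB flow, and we show that it cannot be removed for all Hermitian curvature flows.
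\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the regularity of flows of Hermitian metrics on a compact connected complex manifold $M$ of dimension $n\geq 2$. The {\em Hermitian curvature flows} (HCFs) of Streets and Tian \cite{HCF} are the equations
$$
\dot g=-\tRic+Q\,,
$$
where $\tRic$ is the second Chern-Ricci tensor and $Q$ is quadratic in the torsion $T$. Different choices of $Q$ give the {\em pluriclosed flow} \cite{ST}, the {\em positive HCF} \cite{YU1} and the {\em second Chern-Ricci flow} \cite{Lee}, for which $Q=0$. After a conformal change, the {\em type IIB flow} is the positive HCF with a source term \cite{FPPZ}.

\medskip
Fix a Hermitian metric $\hat g$, with Chern connection $\hat\nabla$. A {\em Calabi estimate} for a curve $g=g(t)$ is a uniform bound on
$$
S:=|\hat\nabla g|^2_g\,,
$$
and the basic question is whether it follows from the uniform equivalence
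\begin{equation}\label{equiv}
K^{-1}\hat g\leq g\leq K\hat g\,.
\end{equation}
It does for the K\"ahler-Ricci flow \cite{SW1}, the Chern-Ricci flow \cite{SW2} and the pluriclosed flow \cite{JS,S}. For the type IIB flow, Fei, Phong, Picard and Zhang \cite{FPPZ} need in addition a bound on the torsion $1$-form. The result closest to ours is due to Gallo and Vezzoni \cite[Theorem 1.1]{GV}. They bound $S$ for any curve which satisfies \eqref{equiv} and
\begin{equation}\label{GV}
\begin{gathered}
|\dot g+\tRic|_g\leq K(1+S^{1/2})\,,\qquad |T|_g\leq K\,,\\
|\nabla(\dot g+\tRic)|_g\leq K(|\nabla\Psi|_g+|\bar\nabla\Psi|_g+1+S)\,,
\end{gathered}
\end{equation}
where $\nabla$ is the Chern connection of $g$ and $\Psi=\nabla-\hat\nabla$.

\medskip
We drop the last two conditions in \eqref{GV} and weaken the first to quadratic growth in $\hat\nabla g$. In order to identify the best constant, we write uniform equivalence as
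\begin{equation}\label{ass1}
\tr_{\hat g}g+\tr_g\hat g-2n\leq 2(\kappa+\kappa^{-1}-2)\,,\qquad \kappa>1\,.
\end{equation}
Condition \eqref{equiv} with $K>1$ gives \eqref{ass1} with $\kappa=nK/2$, and \eqref{ass1} gives \eqref{equiv} with $K=2\kappa$. Norms are normalized in Section \ref{prel}.

\begin{theorem}\label{main1}
Let $g=g(t)$, $t\in[0,\tau)$, $\tau\leq\infty$, be a smooth curve of Hermitian metrics on $(M,\hat g)$ satisfying \eqref{ass1} and
\begin{equation}\label{ass2}
|\dot g+\tRic|_g\leq \eps S+\Lambda
\end{equation}
for constants $\Lambda\geq 0$ and
$$
0\leq \eps<\eps_\kappa:=\frac{\sqrt2}{\kappa^2-1}\,.
$$
Then, with $C$ depending only on $M$, $\hat g$, $\kappa$ and $\eps$,
$$
S\leq C\Big(1+\Lambda+\min\Big\{\frac1t\,,\ \max_M|\tRic(g(0))|_{g(0)}\Big\}\Big)\,.
$$
The constant $\eps_\kappa$ is optimal for all $n\geq 2$ and $\kappa>1$: on a flat torus there is a curve satisfying \eqref{ass1} and \eqref{ass2} with $\eps=\eps_\kappa$ for which $S$ is unbounded.
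\end{theorem}

By Young's inequality, the first condition in \eqref{GV} implies \eqref{ass2} for every $\eps>0$. The estimate for $n=1$ follows by taking the product with an elliptic curve.

\medskip
It is then natural to ask whether \eqref{equiv} alone bounds $S$ along every HCF. Theorem \ref{main1} settles the case $Q=0$. The positive HCF, for which $Q=-\frac12Q^2$ in the notation \eqref{Q}, is not a small perturbation of this case and requires a different argument.

\begin{theorem}\label{main2}
Let $g=g(t)$, $t\in[0,\tau)$, be a smooth curve of Hermitian metrics on $(M,\hat g)$ satisfying \eqref{equiv} and
$$
|\dot g+\tRic+\tfrac12Q^2|_g\leq K(1+S^{1/2})\,.
$$
Then $S\leq C(1+1/t)$, with $C$ depending only on $M$, $\hat g$ and $K$. Moreover $S\leq C'$, with $C'$ depending also on $g(0)$.
\end{theorem}

This covers the positive HCF with arbitrary initial metric and the type IIB flow with source. In particular, the bound on the torsion $1$-form is not needed for the Calabi estimate of \cite{FPPZ}.

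\medskip
By \cite[Theorem 1.2]{GV}, either $\tr_g\hat g$ or $|T|_g$ is unbounded at a finite-time singularity of an HCF. By \cite[Theorem 1.3]{GV}, for the second Chern-Ricci flow the full Chern curvature is unbounded. Our first application sharpens both statements.

\begin{theorem}\label{ThExt}
Let $g=g(t)$, $t\in[0,\tau)$, be a maximal solution to the second Chern-Ricci flow or to the positive HCF, with $\tau<\infty$. Then
$$
\limsup_{t\to\tau}\,\max_M\tr_g\hat g=\infty\,.
$$
For the second Chern-Ricci flow we also have $\int_0^\tau\max_M|\tRic|_g\,dt=\infty$.
\end{theorem}

Bedulli and Vezzoni \cite{BV} expected the second Chern-Ricci flow on a compact complex parallelizable manifold to converge to a Chern-flat metric for every initial datum. They proved stability, and long-time existence under an extra assumption; see also \cite[Section 6]{GV}. Our second application confirms their expectation.

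\begin{theorem}\label{ThConv}
If $M$ admits a Hermitian metric of nonpositive holomorphic bisectional curvature, then the second Chern-Ricci flow exists for all $t\geq0$ from every initial Hermitian metric. If $M$ admits a Chern-flat metric, then every solution converges smoothly to a Chern-flat metric.
\end{theorem}

Finally, for general HCFs the question has a negative answer, even when the coefficients of $Q$ are arbitrarily small.

\begin{theorem}\label{ThSing}
Let $0<\beta<4n/(n-1)^2$ and $Q=\beta\big(\frac12Q^2-\frac1{n-1}Q^3\big)$. On every compact Hermitian manifold $(M,\hat g)$ of dimension $n\geq 2$ the corresponding HCF has a smooth solution on a finite interval $[0,\tau)$ such that, for some $C$,
$$
C^{-1}\hat g\leq g\leq C\hat g\,,\qquad \frac{C^{-1}}{\tau-t}\leq\max_M S\leq\frac{C}{\tau-t}\,.
$$
\end{theorem}

Hence the torsion cannot be omitted from \cite[Theorem 1.2]{GV} in general. We do not classify the terms $Q$ for which it can; in particular we leave open the case of the gradient HCF of \cite{HCF}.

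\medskip
We reduce Theorems \ref{main1} and \ref{main2} to Liouville theorems by a blow-up argument. This step is standard; see \cite{XYY} for a recent instance concerning bundle metrics over a fixed base. The first Liouville theorem uses Donaldson's distance between Hermitian metrics \cite{D} and Caffarelli's idea \cite{Caf} of applying the weak Harnack inequality to convex functions of the solution of a system. The second combines the scalar curvature monotonicity found by Ustinovskiy \cite{YU2} with an excess decay argument of the kind used in partial regularity theory. For Theorem \ref{ThSing} we construct a shrinking soliton on $\C^n$ and glue it into $M$. Asymptotically conical shrinkers were glued into closed manifolds by Stolarski \cite{Sto} for the Ricci flow and by Lee and Zhao \cite{LZ} for the mean curvature flow.

\section{Preliminaries}\label{prel}
In holomorphic coordinates we write $G=(g_{r\bar s})$, $G_k=\partial_kG$, $G_{\bar l}=\partial_{\bar l}G$, and we define $g^{k\bar l}$ by $g^{k\bar l}g_{r\bar l}=\delta^k_r$. We set
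$$
\Delta=g^{k\bar l}\partial_k\partial_{\bar l}\,,\qquad \Box=\partial_t-\Delta\,,\qquad E=\dot g+\tRic\,.
$$
The curvature and the torsion of the Chern connection are
$$
R_{k\bar l}=-G_{k\bar l}+G_kG^{-1}G_{\bar l}\,,\qquad T_{ka\bar s}=\partial_kg_{a\bar s}-\partial_ag_{k\bar s}\,,
$$
and $\tRic=g^{k\bar l}R_{k\bar l}$. As in \cite{HCF}, we let
\begin{equation}\label{Q}
Q^2_{r\bar s}=g^{k\bar l}g^{a\bar b}T_{ka\bar s}T_{\bar l\bar br}\,,\qquad
Q^3_{r\bar s}=g^{k\bar l}g^{a\bar b}T_{rk\bar l}T_{\bar s\bar ba}\,.
\end{equation}
In a $g$-unitary frame our norms are
$$
|E|_g^2=\sum_{i,j}|E_{i\bar j}|^2\,,\qquad S=|\Psi|_g^2=\sum_{k,i,j}|\hat\nabla_kg_{i\bar j}|^2\,.
$$
For $n\geq3$, if $\omega$ solves the type IIB flow with holomorphic volume form $\Omega$, then the metric of $|\Omega|_\omega\,\omega$ satisfies $E+\frac12Q^2=-\Phi(z,g)$, where $\Phi$ contains no derivatives of $g$ \cite[Section 2]{FPPZ}. Thus $\Phi$ is bounded under \eqref{equiv}, and Theorem \ref{main2} applies.

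\medskip
On $\C^n$ the background metric is the Euclidean one. We write $P_r=B_r\times(-r^2,0]$ and $P_\infty=\C^n\times(-\infty,0]$, and $\avg$ denotes the mean with respect to Lebesgue measure. A function is {\em regular} if it lies locally in $W^{2,1}_p$, up to $t=0$, for every $p<\infty$. Differential inequalities for regular functions are meant almost everywhere. The constants $C,c>0$ may change from line to line. In the next two lemmas $G$ is regular and $K^{-1}I\leq G\leq KI$.

\begin{lemma}\label{reg}
If $|\Box G|\leq C_0$ on $P_2$, then $\|G\|_{W^{2,1}_p(P_1)}\leq C(n,p,K,C_0)$. If $G$ solves an HCF and $|\partial G|\leq C_0$ on $P_2$, then $G$ is smooth, and each of its derivatives is bounded on $P_1$ in terms of $n$, $K$, $C_0$, $Q$ and its order.
\end{lemma}
\begin{proof}
The Krylov-Safonov estimate \cite{KS}, applied to each entry of $G$, bounds a H\"older norm of the coefficients of $\Box$. The interior $L^p$ estimates \cite[Chapter VII]{Lie} then give the first claim. In the second case $\Box G$ is a smooth function of $G$ and its first spatial derivatives. These are H\"older continuous by the first claim, and we iterate the Schauder estimates.
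\end{proof}

\begin{lemma}\label{mean}
Let $u$ be bounded and regular, with $\Box u\leq0$ on $P_\infty$. Then $\avg_{P_R}(\sup u-u)\to0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Let $v=\sup u-u$ and $0<\eta<1/2$. As $v$ is a nonnegative supersolution, the weak Harnack inequality (\cite{KS}, \cite[Chapter VII]{Lie}) gives $q,C>0$, depending only on $n,K,\eta$, such that
$$
\big(\avg_{B_R\times(-R^2,-2\eta R^2)}v^q\big)^{1/q}\leq C\inf_{B_R\times(-\eta R^2,0]}v\,.
$$
The right-hand side tends to $0$ as $R\to\infty$. Since $v$ is bounded, $\limsup_{R\to\infty}\avg_{P_R}v\leq2\eta\sup v$. Now let $\eta\to0$.
\end{proof}

\section{General Formulas}
All computations in this section take place in a fixed coordinate system. From the expression of $\tRic$ we get
\begin{equation}\label{boxG}
\Box G=E-g^{k\bar l}G_kG^{-1}G_{\bar l}\,,\qquad
\Box G^{-1}=-G^{-1}\big(E+g^{k\bar l}G_{\bar l}G^{-1}G_k\big)G^{-1}\,.
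\end{equation}
For a constant positive Hermitian matrix $H$, consider Donaldson's function
$$
\phi_H(G)=\tr(H^{-1}G)+\tr(HG^{-1})-2n\,.
$$
It is nonnegative and vanishes only at $G=H$. At a given point, a linear change of coordinates makes $G=I$ and $H^{-1}=\diag(\lambda_1,\dots,\lambda_n)$. There \eqref{boxG} gives
\begin{equation}\label{boxphi}
\Box\phi_H(G)=\sum_i(\lambda_i-\lambda_i^{-1})E_{i\bar i}-\sum_{k,i,j}(\lambda_i+\lambda_j^{-1})|\partial_kg_{i\bar j}|^2\,.
\end{equation}

Next we consider the positive HCF. Define
$$
D^{\bar j}=\partial_ig^{i\bar j}\,,\quad D^j=\overline{D^{\bar j}}\,,\quad \theta_k=g_{k\bar j}D^{\bar j}\,,\quad \sigma=\partial_i\partial_{\bar j}g^{i\bar j}\,,
$$
and
$$
\hat s=g^{k\bar l}\partial_{\bar l}\theta_k=\sigma-|\theta|_g^2\,.
$$
The function $\hat s$ is the second scalar curvature of the Chern connection. The following lemma is a coordinate form of computations of Ustinovskiy \cite{YU2,YU3}, and we include a proof.

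\begin{lemma}\label{formulas}
If $E=-\frac12Q^2$, then
\begin{equation}\label{boxA}
\Box g^{i\bar j}=-\partial_kg^{i\bar l}\,\partial_{\bar l}g^{k\bar j}\,,\qquad
\Box\hat s\geq|\bar\partial\theta|_g^2\geq\frac{\hat s^2}{n}\,.
\end{equation}
\end{lemma}
\begin{proof}
Expanding \eqref{Q} we find
$$
\big(g^{k\bar l}G_{\bar l}G^{-1}G_k-\tfrac12Q^2\big)_{r\bar s}=g^{k\bar l}g^{a\bar b}\,\partial_kg_{a\bar s}\,\partial_{\bar b}g_{r\bar l}\,,
$$
so the first formula follows from \eqref{boxG}. Apply to it first $\partial_i$ and then $\partial_{\bar j}$. At each step the commutator with $\Box$ cancels one term, leaving
$$
\Box D^{\bar j}=-\partial_kD^{\bar l}\,\partial_{\bar l}g^{k\bar j}\,,\qquad \Box\sigma=-\partial_kD^{\bar l}\,\partial_{\bar l}D^k\,.
$$
At a point where $G=I$, introduce the matrices
$$
U_{kl}=\partial_kD^{\bar l}\,,\quad V_{kl}=D^{\bar j}\partial_kg_{l\bar j}\,,\quad U'_{kl}=\partial_{\bar k}D^{\bar l}\,,\quad V'_{kl}=D^{\bar j}\partial_{\bar k}g_{l\bar j}\,.
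$$
Then $\partial_{\bar k}\theta_l=U'_{kl}+V'_{kl}$ and, denoting the transpose by $\top$,
$$
\Box\sigma=-\langle U,U^\top\rangle\,,\qquad D^j\,\Box D^{\bar j}=\langle U,V^\top\rangle\,,
$$
$$
(\Box g_{k\bar j})D^kD^{\bar j}=-|V'|^2-\tfrac12|V-V^\top|^2\,.
$$
The remaining terms in $\Box(g_{k\bar j}D^kD^{\bar j})$, in which $\Delta$ differentiates two different factors, add up to
$$
-|U|^2-|U'|^2-2\,{\rm Re}\langle U,V\rangle-2\,{\rm Re}\langle U',V'\rangle\,.
$$
Therefore
$$
\Box\hat s=|U'+V'|^2+\tfrac12|U-U^\top+V-V^\top|^2\geq|\bar\partial\theta|^2_g\,.
$$
The last inequality in \eqref{boxA} holds because $\hat s$ is the trace of $(\partial_{\bar l}\theta_k)$.
\end{proof}

\section{General Estimates}
The constant $\eps_\kappa$ comes from the following lemma.

\begin{lemma}\label{alg}
At any point where $\phi_H(G)\leq2(\kappa+\kappa^{-1}-2)$ and $|E|_g\leq\eps_\kappa|\partial G|_g^2$, we have $\Box\phi_H(G)\leq0$.
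\end{lemma}
\begin{proof}
By \eqref{boxphi} and the Cauchy-Schwarz inequality it is enough to show
\begin{equation}\label{algineq}
\eps_\kappa\Big(\sum_i(\lambda_i-\lambda_i^{-1})^2\Big)^{1/2}\leq\min_{i,j}\,(\lambda_i+\lambda_j^{-1})\,.
\end{equation}
Let $c_i=(\lambda_i+\lambda_i^{-1})/2$, ordered so that $c_1\geq\dots\geq c_n\geq1$, and put
$$
c=\frac{\kappa+\kappa^{-1}}2\,,\qquad a=\sqrt{c^2-1}=\frac{\kappa^2-1}{2\kappa}\,,\qquad b=c-c_2\,.
$$
The assumption reads $\sum_i(c_i-1)\leq2(c-1)$. Hence $0\leq b\leq c-1$ and $\sum_{i\neq2}(c_i-1)\leq c+b-1$. Since $x^2-1=(x-1)^2+2(x-1)$, we get
$$
\sum_i(c_i^2-1)\leq(c+b)^2+(c-b)^2-2=2(a^2+b^2)\,.
$$
As $(\lambda_i-\lambda_i^{-1})^2=4(c_i^2-1)$, the left-hand side of \eqref{algineq} is at most
$$
\frac2\kappa\sqrt{1+\frac{b^2}{a^2}}\leq\frac2\kappa+\frac{b^2}{\kappa a^2}\,.
$$
The function $\psi(x)=x-\sqrt{x^2-1}$ is decreasing, and $\psi(c_i)=\min\{\lambda_i,\lambda_i^{-1}\}$. Moreover $\psi''(x)=(x^2-1)^{-3/2}$ is convex on $(1,\infty)$. So the right-hand side of \eqref{algineq} is at least
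$$
\psi(c_1)+\psi(c_2)\geq\psi(c+b)+\psi(c-b)\geq2\psi(c)+\psi''(c)b^2=\frac2\kappa+\frac{b^2}{a^3}\,.
$$
Since $a\leq\kappa$, this proves \eqref{algineq}.
\end{proof}

Next we reduce the Calabi estimate to a Liouville property.

\begin{prop}\label{blowup}
Fix $Q$, $\kappa>1$ and $\eps_0\geq0$. Assume that every regular $G$ on $P_\infty$ with
\begin{equation}\label{limit}
\phi_I(G)\leq2(\kappa+\kappa^{-1}-2)\,,\qquad |E-Q|_g\leq\eps_0S\,,\qquad S\leq2
\end{equation}
is constant. Then for each compact $(M,\hat g)$ there are $\eps>\eps_0$ and $C$ such that every smooth curve satisfying \eqref{ass1} and $|E-Q|_g\leq\eps S+\Lambda$, with $\Lambda\geq0$, obeys
$$
S\leq C\Big(1+\Lambda+\min\Big\{\frac1t\,,\ \max_M|(\tRic-Q)(g(0))|_{g(0)}\Big\}\Big)\,.
$$
\end{prop}
\begin{proof}
It suffices to prove $S\leq C(1+\Lambda+1/t)$ for curves that are continuous and piecewise smooth in $t$. Indeed, the other bound follows by applying this one to $t\mapsto g(\max\{t-1,0\})$, with $\Lambda$ increased by $\max_M|(\tRic-Q)(g(0))|_{g(0)}$.

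Suppose the claim fails. Then there are curves $g_j$, with constants $\eps_0+1/j$ and $\Lambda_j$, for which $S_j/(1+\Lambda_j+1/t)$ exceeds $j$ at some time $t_j'$. Let $(x_j,t_j)$ maximize this quotient on $M\times(0,t_j']$, and put $N_j=S_j(x_j,t_j)$. Then
$$
N_j\geq j(1+\Lambda_j+1/t_j)\,,\qquad S_j\leq2N_j\ \text{ on }M\times[t_j/2,t_j]\,.
$$
By affine changes of the charts of a finite atlas, take coordinates centered at $x_j$ with $\hat g(x_j)=I$. Let $G_j(z,t)$ be the matrix of $g_j$ at $(N_j^{-1/2}z,\,t_j+t/N_j)$, for $-N_jt_j/2\leq t\leq0$.

The domains of the $G_j$ exhaust $P_\infty$, and the rescaled matrices of $\hat g$ converge smoothly to $I$. The rescaling divides $S$ and $|E-Q|_g$ by $N_j$. Thus $\partial G_j$ is locally uniformly bounded, and by \eqref{boxG} so is $\Box G_j$. By Lemma \ref{reg}, a subsequence converges to a regular $G$, weakly in $W^{2,1}_p$ on bounded sets. Also $G_j\to G$ and $\partial G_j\to\partial G$ locally uniformly, up to $t=0$. Hence $E(G_j)\to E(G)$ weakly in $L^p_{\rm loc}$. Since $\Lambda_j/N_j\to0$ and norms are convex, $G$ satisfies \eqref{limit}. But $S(0,0)=1$, a contradiction.
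\end{proof}

\section{Proof of Theorem \ref{main1}}

\begin{proof}[Proof of the estimate]
We check the hypothesis of Proposition \ref{blowup} for $Q=0$ and $\eps_0=\eps$. Let $G$ satisfy \eqref{limit}, and let $\mathcal K$ be the closure of its image, a compact set of positive matrices. The function
$$
m(H)=\max_{X\in\mathcal K}\phi_H(X)
$$
is continuous and proper on the positive matrices, so it has a minimum point $H_0$. We have $m(H_0)\leq m(I)\leq2(\kappa+\kappa^{-1}-2)$.

Choose $\kappa'>\kappa$ with $\eps\leq\eps_{\kappa'}$. Lemma \ref{alg}, applied with $\kappa'$, shows that $\Box\phi_H(G)\leq0$ for all $H$ in a neighborhood $\mathcal U$ of $H_0$. Given $H_1,\dots,H_N\in\mathcal U$, the nonnegative function
$$
\sum_{i=1}^N\big(m(H_i)-\phi_{H_i}(G)\big)
$$
has infimum $0$, by Lemma \ref{mean}. So the compact sets $\{X\in\mathcal K:\phi_H(X)=m(H)\}$, $H\in\mathcal U$, have the finite intersection property. Let $X$ be a point common to all of them.

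Then $m(H)=\phi_H(X)$ on $\mathcal U$, and $H_0$ is a critical point of $H\mapsto\phi_H(X)$. This means that $H_0^{-1}XH_0^{-1}=X^{-1}$. Since $H_0^{-1}X$ has positive eigenvalues and its square is $I$, we get $H_0=X$. Hence $m(H_0)=0$ and $G\equiv H_0$.
\end{proof}

\begin{proof}[Proof of the optimality]
Let $M$ be a product of $n$ elliptic curves, with $\hat g=I$. Let $f_0(z_1)$ be an elliptic function with a simple zero. For $t\geq0$ put $f=e^tf_0$, $\ell=\kappa-\kappa^{-1}$ and
$$
\Pi=\frac1{1+|f|^2}\begin{pmatrix}1&f\\ \bar f&|f|^2\end{pmatrix},\qquad G=(\kappa I_2-\ell\,\Pi)\oplus I_{n-2}\,.
$$
The projection $\Pi$ is a smooth function of $[1:f]\in\C{\mathbb P}^1$, so $G$ is smooth. Its eigenvalues are $\kappa^{-1},\kappa,1,\dots,1$, so \eqref{ass1} holds. The point $[1:f]$ moves along a fixed vector field of $\C{\mathbb P}^1$, so $|\dot g|_g\leq\Lambda$ for some $\Lambda$.

We have $\tRic=g^{1\bar1}R_{1\bar1}$ and $S=g^{1\bar1}\tr(G^{-1}G_1G^{-1}G_{\bar1})$. To compare $|\tRic|_g$ with $S$ at a point, we may conjugate $\Pi$ by a constant unitary matrix and assume that $f=0$ there. On the $2\times2$ block we then have
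$$
G=\diag(\kappa^{-1},\kappa)\,,\quad G_1=-\ell f'\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad G_{1\bar1}=\ell|f'|^2\diag(1,-1)\,,
$$
whence
$$
G^{-1}R_{1\bar1}=\frac\ell\kappa|f'|^2\diag(-1,1)\,,\qquad\tr(G^{-1}G_1G^{-1}G_{\bar1})=\ell^2|f'|^2\,.
$$
Thus $|\tRic|_g=\sqrt2\,S/(\kappa\ell)=\eps_\kappa S$ everywhere, and \eqref{ass2} holds with $\eps=\eps_\kappa$. At the simple zero of $f_0$ we have $S\geq ce^{2t}$.
\end{proof}

\section{Proof of Theorem \ref{main2}}
By Proposition \ref{blowup} with $\eps_0=0$ and Young's inequality, Theorem \ref{main2} follows from the next statement.

\begin{prop}\label{liouville}
Let $G$ be a regular solution to the positive HCF on $P_\infty$, with $K^{-1}I\leq G\leq KI$ and $\partial G$ bounded. Then $G$ is constant.
\end{prop}

Fix such a $G$. By Lemma \ref{reg}, $G$ is smooth and $\hat s$ is bounded. By \eqref{boxA} and the maximum principle, $\hat s\geq-n/(t-t_0)$ whenever $t_0<t\leq0$. Letting $t_0\to-\infty$ we obtain
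\begin{equation}\label{sign}
0\leq\hat s\leq\sigma\,,\qquad|\theta|_g^2\leq\sigma\,.
\end{equation}
From now on the constants do not depend on the bound for $\partial G$. Hence our estimates apply equally to all the rescalings $G(rz,r^2t)$.

Write $A=(g^{i\bar j})$. Given a constant matrix $A_0$ with $K^{-1}I\leq A_0\leq KI$, let $W=A-A_0$. Fix $\chi\in C_c^\infty(B_1)$ with $\chi\geq0$ and $\chi=1$ on $B_{3/4}$, and put
\begin{equation}\label{Sigma}
N=\|W\|_{L^2(P_{3/4})}\,,\qquad
\Sigma=\sup_{-1<t\leq0}\int\chi\sigma=\sup_{-1<t\leq0}\int W^{i\bar j}\partial_i\partial_{\bar j}\chi\,.
\end{equation}

\begin{lemma}\label{cacc}
There is $C=C(n,K)$ such that
$$
\iint_{P_{1/2}}|\partial A|^2\leq C(N^2+\Sigma^{1/2}N)\,.
$$
\end{lemma}
\begin{proof}
Let $0\leq\zeta\leq1$ be smooth, equal to $1$ on $P_{1/2}$, and compactly supported in $P_{3/4}$ (which includes its top). By \eqref{sign},
$$
\partial_t\zeta^2+\partial_k\partial_{\bar l}(g^{k\bar l}\zeta^2)\geq\sigma\zeta^2-C\zeta|\theta|_g-C\geq-C\,.
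$$
We multiply the second formula in \eqref{boxA} by $\zeta^2$ and integrate by parts. Using \eqref{sign} again,
$$
\iint\zeta^2|\bar\partial\theta|_g^2\leq\int_{t=0}\zeta^2\hat s+C\iint_{P_{3/4}}\hat s\leq C\Sigma\,.
$$
Since $|\theta|_g^2=\theta_k\partial_{\bar l}W^{k\bar l}$, another integration by parts gives
$$
\iint\zeta^2|\theta|_g^2\leq C\iint\big(\zeta^2|\bar\partial\theta|_g+\zeta|\theta|_g\big)|W|\,,
$$
and therefore
\begin{equation}\label{theta}
\iint\zeta^2|\theta|_g^2\leq C(N^2+\Sigma^{1/2}N)\,.
\end{equation}

Let $H$ be the constant metric with inverse $A_0$, and let $\phi=\phi_H(G)$. Then $0\leq\phi\leq C|W|^2$ and $|\partial\phi|\leq C|W||\partial A|$. From \eqref{boxG}, \eqref{boxA} and $Q^2\geq0$ we get
$$
\Box\phi\leq-c|\partial A|^2-H_{i\bar j}\,\partial_kW^{i\bar l}\,\partial_{\bar l}W^{k\bar j}\,.
$$
Up to a divergence the last term has a good sign, because
$$
\partial_kW^{i\bar l}\,\partial_{\bar l}W^{k\bar j}=\partial_k\big(W^{i\bar l}\partial_{\bar l}W^{k\bar j}\big)-\partial_{\bar l}\big(W^{i\bar l}D^{\bar j}\big)+D^iD^{\bar j}\,.
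$$
Hence
$$
\iint\zeta^2\,\Box\phi\leq-c\iint\zeta^2|\partial A|^2+C\iint\zeta|W||\partial A|\,.
$$
On the other hand, since $W$ is bounded,
$$
\begin{aligned}
\iint\zeta^2\,\Box\phi&=\int_{t=0}\zeta^2\phi-\iint\phi\,\partial_t\zeta^2+\iint\big(g^{k\bar l}\partial_k\zeta^2+\zeta^2D^{\bar l}\big)\partial_{\bar l}\phi\\
&\geq-CN^2-C\iint\big(\zeta|W|+\zeta^2|\theta|_g\big)|\partial A|\,.
\end{aligned}
$$
Young's inequality and \eqref{theta} complete the proof.
\end{proof}

We now consider the scale-invariant excess
$$
\mathcal E(r)=\avg_{P_r}\big(|A-\avg_{P_r}A|+r^2|\partial A|^2\big)\,.
$$

\begin{lemma}\label{decay}
There are $\rho\in(0,1)$ and $\mathcal E_0>0$, depending only on $n$ and $K$, such that $\mathcal E(r)\leq\mathcal E_0$ implies $\mathcal E(\rho r)\leq\mathcal E(r)/2$.
\end{lemma}
\begin{proof}
We may take $r=1$. Let $A_0=\avg_{P_1}A$ and $\mathcal E=\mathcal E(1)$. Below, $o(\mathcal E)$ refers to $\mathcal E\to0$, with a rate depending only on $n$ and $K$. By \eqref{boxA},
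\begin{equation}\label{heat}
\big(\partial_t-A_0^{k\bar l}\partial_k\partial_{\bar l}\big)W=\partial_k\big(W^{k\bar l}\partial_{\bar l}W\big)+f\,,\qquad|f|\leq C|\partial A|^2\,.
\end{equation}
Since $W$ is bounded, $|W||\partial A|\leq C(|W|+|\partial A|^2)$. So, for $\psi\in C^\infty_c(B_1)$, the function $t\mapsto\int W\psi$ and its derivative both have $L^1(-1,0)$ norm at most $C\|\psi\|_{C^2}\mathcal E$. Thus
\begin{equation}\label{weak}
\sup_{-1<t\leq0}\Big|\int W\psi\Big|\leq C\|\psi\|_{C^2}\,\mathcal E\,.
\end{equation}
In particular $\Sigma\leq C\mathcal E$.

Let $W_\eta$ be the spatial mollification of $W$ at scale $\eta<1/4$. By \eqref{weak}, $|W_\eta|\leq C_\eta\mathcal E$ on $P_{3/4}$. Also $\|W-W_\eta\|^2_{L^2(P_{3/4})}\leq C\eta^2\iint_{P_1}|\partial A|^2$. Therefore $N^2\leq C\eta^2\mathcal E+C_\eta\mathcal E^2$ for every $\eta$, that is, $N^2=o(\mathcal E)$. Lemma \ref{cacc} now gives
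$$
\iint_{P_{1/2}}\big(|\partial A|^2+|W||\partial A|\big)=o(\mathcal E)\,.
$$

Extend $W^{k\bar l}\partial_{\bar l}W$ and $f$ by zero outside $P_{1/2}$, and let $W_1$ be the heat potential of the resulting right-hand side of \eqref{heat}. The heat kernel and its spatial gradient are integrable on $\C^n\times(0,1)$, so $\|W_1\|_{L^1(P_{1/2})}=o(\mathcal E)$. The difference $W-W_1$ solves a constant coefficient heat equation in $P_{1/2}$, and its $L^1$ norm is at most $C\mathcal E$. Hence its oscillation on $P_\rho$ is at most $C\rho\mathcal E$ for $\rho\leq1/4$. We conclude that
$$
\mathcal E(\rho)\leq C\rho\,\mathcal E+\rho^{-2n-2}o(\mathcal E)\,.
$$
It remains to choose first $\rho$ and then $\mathcal E_0$ small.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{liouville}$]
By \eqref{boxG}, $g_{i\bar j}v^i\bar v^j$ is a bounded subsolution for each $v\in\C^n$. Lemma \ref{mean} and polarization show that $G$ converges in mean on $P_R$ to a constant matrix as $R\to\infty$. Hence $\avg_{P_R}|A-A_0|^2\to0$ for some constant $A_0$.

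Apply Lemma \ref{cacc} to $G(Rz,R^2t)$ with this $A_0$. We have $N\to0$, while $\Sigma\leq C$ by \eqref{Sigma}. It follows that $\mathcal E(R)\to0$ as $R\to\infty$. Given $r>0$, Lemma \ref{decay} then yields $\mathcal E(r)\leq2^{-k}\mathcal E(\rho^{-k}r)$ for all large $k$. So $\mathcal E(r)=0$ and $G$ is constant.
\end{proof}

\section{Applications to Hermitian curvature flows}
We recall three standard formulas, for which we refer to \cite[Lemmas 3.3--3.5]{GV}. For any curve of metrics,
\begin{equation}\label{det}
\Box\log\frac{\det g}{\det\hat g}=\tr_gE-\tr_g{\rm Ric}(\hat g)\,,
\end{equation}
where ${\rm Ric}$ is the first Chern-Ricci tensor. If $E=0$, then
\begin{equation}\label{schwarz}
\Box\tr_g\hat g\leq g^{k\bar l}g^{r\bar s}\hat R_{k\bar lr\bar s}\,.
\end{equation}
If $E=0$ and $\hat g$ is Chern-flat, then
\begin{equation}\label{flat}
\Box\tr_{\hat g}g=-\hat g^{r\bar s}g^{k\bar l}g^{a\bar b}\,\hat\nabla_kg_{r\bar b}\,\hat\nabla_{\bar l}g_{a\bar s}\leq0\,.
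\end{equation}

\begin{proof}[Proof of Theorem $\ref{ThExt}$]
Suppose that $\tr_g\hat g$ is bounded. For both flows $\tr_gE\leq0$, so \eqref{det} and the maximum principle bound $\det g/\det\hat g$ from above on $[0,\tau)$. This gives \eqref{equiv}. Theorem \ref{main1} or Theorem \ref{main2} bounds $S$, and Lemma \ref{reg} bounds all derivatives of $g$. Hence $g(t)$ converges smoothly to a metric as $t\to\tau$, and short-time existence \cite{HCF} contradicts maximality.

If $\dot g=-\tRic$ and $L=\int_0^\tau\max_M|\tRic|_g\,dt$ is finite, then $g\geq e^{-L}g(0)$. This contradicts the first part.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{ThConv}$]
If $\hat g$ has nonpositive bisectional curvature, then $\max_M\tr_g\hat g$ is nonincreasing by \eqref{schwarz}. Theorem \ref{ThExt} gives long-time existence.

Let $\hat g$ be Chern-flat. By \eqref{schwarz} and \eqref{flat}, condition \eqref{equiv} holds on $[0,\infty)$. Theorem \ref{main1} and Lemma \ref{reg} bound all derivatives of $g$ uniformly in time. So there are $t_j\to\infty$ such that $g(t_j+t)$ converges smoothly to a solution $g_\infty(t)$, $t\in\mathbb R$.

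Since $\max_M\tr_{\hat g}g$ is monotone, $\max_M\tr_{\hat g}g_\infty$ is independent of $t$. By the strong maximum principle $\tr_{\hat g}g_\infty$ is constant, and \eqref{flat} gives $\hat\nabla g_\infty=0$. Thus the Chern connection of $h=g_\infty(0)$ is $\hat\nabla$, and $h$ is Chern-flat. Now use \eqref{schwarz} and \eqref{flat} with $h$ in place of $\hat g$. The quantity $\max_M(\tr_hg+\tr_gh-2n)$ is nonincreasing, and it tends to $0$ along $t_j$. Therefore $g(t)\to h$ uniformly, and the derivative bounds make the convergence smooth.
\end{proof}

\section{Flows without a Calabi estimate}
In this section we prove Theorem \ref{ThSing}, with $\beta$ and $Q$ as in its statement. We write $\varrho=(|z|^2+|t|)^{1/2}$.

\begin{prop}\label{shrinker}
The flow has a smooth nonconstant solution $G_*$ on $\C^n\times(-\infty,0)$ such that $G_*(\lambda z,\lambda^2t)=G_*(z,t)$ for all $\lambda>0$, and
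$$
C^{-1}I\leq G_*\leq CI\,,\qquad|\partial_t^j\partial_{z,\bar z}^{\,k}G_*|\leq C_{j,k}\,\varrho^{-2j-k}\,.
$$
\end{prop}
\begin{proof}
{\em Step 1: reduction to an ODE.} Let $\rho=|z|^2$, and let a prime denote $\rho\,\partial_\rho$. Consider $g_{i\bar j}=a\delta_{ij}+c\bar z_iz_j$, where $a,c$ are functions of $(\rho,t)$. Put
$$
b=a+c\rho\,,\qquad u=\log a\,,\qquad w=b/a\,,\qquad\mu=u'+1-w\,.
$$
At $z=(r,0,\dots,0)$ we have $G=\diag(b,a,\dots,a)$. For $\alpha\geq2$, the nonzero entries of $\partial G$ are
$$
\partial_1g_{1\bar1}=rb_\rho\,,\qquad\partial_1g_{\alpha\bar\alpha}=ra_\rho\,,\qquad\partial_\alpha g_{1\bar\alpha}=rc\,.
$$
Moreover $\Delta g_{1\bar1}=\Delta b-(n-1)c/a$, $\Delta g_{\alpha\bar\alpha}=\Delta a+c/a$ and $T_{1\alpha\bar\alpha}=a\mu/r$. The tensors $\tRic$ and $Q$ are diagonal by symmetry, and we obtain
$$
\begin{aligned}
\frac{\tRic_{\alpha\bar\alpha}}a&=-\Delta\log a-\frac{w(w-1)}{\rho b}\,,&\quad \frac{Q_{\alpha\bar\alpha}}a&=\frac{\beta\mu^2}{\rho b}\,,\\
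\frac{\tRic_{1\bar1}}b&=-\Delta\log b+(n-1)\frac{w(w-1)}{\rho b}\,,&\quad \frac{Q_{1\bar1}}b&=-(n-1)\frac{\beta\mu^2}{\rho b}\,.
\end{aligned}
$$
On radial functions $\rho b\,\Delta f=f''+(n-1)wf'$. We may therefore impose $b=e^{-(n-1)u}$. Then $w=e^{-nu}$, and the flow becomes the single equation
$$
\rho b\,\dot u=u''+(n-1)wu'+w(w-1)+\beta\mu^2\,.
$$
We look for $u=u(s)$, where $x:=\rho/|t|=\delta e^s$ and $\delta>0$ is a parameter. Then the prime is $d/ds$, and the equation reads
\begin{equation}\label{ode}
u''+\beta u'^2+\big(k(u)-\delta e^{s-(n-1)u}\big)u'+F(u)=0\,,
\end{equation}
where
$$
k=(n-1)w+2\beta(1-w)\,,\qquad F=(1-w)\big(\beta-(1+\beta)w\big)\,.
$$
At $s=-\infty$, $u=0$, the linear part of \eqref{ode} is $u''+(n-1)u'-nu$, with characteristic roots $1$ and $-n$. By the method of majorants there is a solution $u=e^s+O(e^{2s})$ which is a convergent power series in $e^s$ and depends continuously on $\delta\geq0$. For $\delta>0$ it defines a metric which is smooth at $z=0$.

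\smallskip
{\em Step 2: small values of $\delta$.} On $(0,\infty)$ the function $F$ has a single zero $u_*$, at $w_*=\beta/(1+\beta)$, where it changes sign from negative to positive. Put $\xi=u-u_*$ and $p=u'$. Let
$$
V(u)=\int_0^ue^{2\beta v}F(v)\,dv\,,\qquad\mathcal H=\tfrac12e^{2\beta u}p^2+V(u)\,.
$$
On $[0,\infty)$ the function $V$ has its only minimum at $u_*$, and it tends to $+\infty$. We have $\mathcal H(-\infty)=0$ and
$$
\mathcal H'=-e^{2\beta u}\big(k-xe^{-(n-1)u}\big)p^2\,.
$$
For $u\geq0$ we have $k\geq k_0:=\min\{n-1,2\beta\}$. So, as long as $x<k_0$, the function $\mathcal H$ is negative and nonincreasing, $u$ stays positive, and $(u,p)$ stays bounded. For $\delta=0$, LaSalle's invariance principle gives $(\xi,p)\to(0,0)$ as $s\to\infty$.

Fix $X>0$, to be chosen in Step 3, and let $s_\delta=\log(X/\delta)$. We claim that for every $\eta>0$ there is $s_0$ such that, for all small $\delta>0$,
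\begin{equation}\label{close}
|\xi|+|p|\leq\eta\quad\text{on }[s_0,s_\delta]\,.
\end{equation}
Indeed, $\mathcal H(s_0)$ is as close as we wish to $V(u_*)$ if $s_0$ is large and then $\delta$ is small. The monotonicity of $\mathcal H$ keeps $(\xi,p)$ small until $x=k_0$. On the fixed interval $k_0\leq x\leq X$, where the equation written in $x$ does not involve $\delta$, we use continuous dependence near the solution $u\equiv u_*$.

By uniqueness $(\xi,p)$ never vanishes. Let $\vartheta$ be an argument of $\xi-ip$, continuous in $(s,\delta)$. By \eqref{ode},
$$
\vartheta'=\frac{p^2+\big(k+\beta p-xe^{-(n-1)u}\big)\xi p+\xi F(u)}{\xi^2+p^2}\,.
$$
We have $k(u_*)=(n+1)w_*$ and $\frac{dF}{du}(u_*)=nw_*$. The form $p^2+(n+1)w_*\xi p+nw_*\xi^2$ is positive definite exactly when $\beta<4n/(n-1)^2$. So, for $\eta$ small, on $[s_0,s_\delta]$ we have $\vartheta'\geq c_0>0$ where $x\leq\eta$, and $|\vartheta'|\leq C$ where $\eta\leq x\leq X$. Hence $\vartheta(s_\delta)\to\infty$ as $\delta\to0$. In particular, for each choice of sign there are arbitrarily small $\delta$ with
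\begin{equation}\label{pm}
\xi(s_\delta)=0\,,\qquad\pm p(s_\delta)>0\,.
\end{equation}

\smallskip
{\em Step 3: shooting.} For $|\xi|,|p|\leq1$, equation \eqref{ode} has the form
$$
p'=xe^{-(n-1)u}p+q\,,\qquad|q|\leq C_1(|\xi|+|p|)\,,\qquad e^{-(n-1)u}\geq c_1>0\,.
$$
Choose $Y$ with $c_1Y>2C_1$, and then $X\geq2Y$ with $c_1X>2C_1+1$. By \eqref{close}, there is $\delta_0$ such that $|\xi|<1/2$ and $|xp|<Y$ at $s_\delta$ for all $\delta\in(0,\delta_0)$. For $s\geq s_\delta$, as long as $|xp|\leq Y$, we have $|p|\leq1/2$ and $|\xi|<1/2+Y/X\leq1$. If $xp$ reaches $\pm Y$, then $\pm(xp)'>0$ there. So the sets
$$
J_\pm=\{\delta\in(0,\delta_0):\ \text{after }s_\delta,\ xp\text{ first leaves }(-Y,Y)\text{ through }\pm Y\}
$$
are open and disjoint.

Suppose that \eqref{pm} holds with the plus sign. While $0\leq\xi<p$ and $xp\leq Y$ we have $p'>p$, so $\xi$, $p$ and $p-\xi$ all increase. Hence $xp$ reaches $Y$, and $\delta\in J_+$. In the same way $J_-\neq\emptyset$. By connectedness some $\delta$ lies in neither set. The corresponding solution is global, with $|u'|\leq Y/x$ for $x\geq X$.

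For this solution $|u|+|u'|\leq C\min\{x,1\}$. Thus the metric $G_*$ is uniformly equivalent to $I$, and $|\partial G_*|\leq C(|u|+|u'|)/|z|\leq C/\varrho$. The higher order bounds follow from Lemma \ref{reg}, applied on cylinders of radius comparable to $\varrho$.
\end{proof}

Let $\mathcal P(g)=\dot g+\tRic(g)-Q(g)$. Its linearization at $G_*$ has the form
$$
\mathcal L_*h=\Box_*h+O(\varrho^{-1})\,\partial_{z,\bar z}h+O(\varrho^{-2})\,h\,,
$$
where $\Box_*$ is the heat operator of $G_*$. It is homogeneous under parabolic rescaling. If $\mathcal L_*h=f$, then Young's inequality gives, for the Euclidean norm,
\begin{equation}\label{boxh}
\Box_*|h|^2\leq C_0\varrho^{-2}|h|^2+2|h||f|\,.
\end{equation}

We use weighted spaces on $\C^n\times[-1,0)$. Fix $\alpha\in(0,1)$ and let $d=\min\{\varrho,1\}$. For a point $(z,t)$, take the part of the cylinder $(z,t)+P_{d/4}$ lying in the domain, and rescale it parabolically by $1/d$. Let $[h]_{k+\alpha}(z,t)$ be the $C^{k+\alpha,(k+\alpha)/2}$ norm of the entries of $h$ on the rescaled set. For $\gamma\in(0,1)$, the spaces $\mathcal X$ and $\mathcal Y$ of Hermitian tensors are defined by the norms
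$$
\|h\|_{\mathcal X}=\sup d^{-\gamma}[h]_{2+\alpha}\,,\qquad\|f\|_{\mathcal Y}=\sup d^{2-\gamma}[f]_\alpha\,.
$$
No initial condition is imposed.

\begin{lemma}\label{inverse}
For some $\gamma\in(0,1)$, the operator $\mathcal L_*\colon\mathcal X\to\mathcal Y$ has a bounded linear right inverse $\mathcal R_*$.
\end{lemma}
\begin{proof}
Let $\langle y\rangle=(1+|y|^2)^{1/2}$. Let $\mathcal B$ be the space of continuous Hermitian tensors $h$ on $\C^n$ with $|h|=o(\langle y\rangle)$ at infinity, normed by $\sup|h|/\langle y\rangle$. For $h\in\mathcal B$, solve $\mathcal L_*\tilde h=0$ with $\tilde h(\cdot,-1)=h$, and set
$$
(\mathcal Mh)(y)=\tilde h(y/2,-1/4)\,.
$$
Suppose that $\|h\|_{\mathcal B}\leq1$. On $[-1,-1/4]$, inequality \eqref{boxh} and the maximum principle give $|\tilde h|\leq C\langle z\rangle$. Then $\Box_*(|\tilde h|^2-\langle z\rangle^2)\leq C$, and so
$$
|\mathcal Mh|^2\leq|y|^2/4+C\,.
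$$
Bounded data have bounded solutions and are dense in $\mathcal B$, so $\mathcal M$ is a bounded operator on $\mathcal B$. Its product with a compactly supported cutoff is compact, by interior estimates. The last inequality therefore shows that the essential spectral radius of $\mathcal M$ is at most $1/2$.

We can thus choose $\gamma\in(0,1)$ so that $\mathcal T=2^\gamma\mathcal M$ has no spectrum on the unit circle. The projection $\pi$ associated with the spectrum of $\mathcal T$ outside the unit disc has finite rank. Compactly supported tensors are dense in $\mathcal B$, so $\pi$ maps a finite-dimensional space $Z$ of them isomorphically onto $\pi\mathcal B$.

Let $\|f\|_{\mathcal Y}\leq1$, and extend $f$ by $f(\cdot,t)=f(\cdot,-1)$ for $-4\leq t\leq-1$. Let $h$ solve $\mathcal L_*h=f$ on $[-4,0)$, with initial value to be chosen. For $k\geq-1$ put $h_k(y)=2^{k\gamma}h(2^{-k}y,-4^{-k})$. Rescaling and Duhamel's principle give
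$$
h_{k+1}=\mathcal Th_k+f_k\,,\qquad\sup|f_k|\leq C\,,
$$
with $f_k$ depending linearly on $f$. We choose $h_{-1}\in Z$ by requiring
$$
\pi h_{-1}=-\sum_{k\geq-1}\mathcal T^{-k-2}\pi f_k\,.
$$
Then $\pi h_m=-\sum_{k\geq m}\mathcal T^{m-1-k}\pi f_k$ is bounded. So is $(1-\pi)h_m$, since $\mathcal T$ has spectral radius less than $1$ on $\ker\pi$. It follows that
\begin{equation}\label{inner}
|h(z,t)|\leq C|t|^{\gamma/2}\big\langle z/\sqrt{|t|}\,\big\rangle\,.
\end{equation}
Also, since $h_{-1}\in Z$, we have $|h|\leq C(t')$ on $\C^n\times[-4,t']$ for each $t'<0$.

We claim that $|h|\leq Cd^\gamma$. Let $\nu=|z|/\langle z\rangle$ and $\mathcal O=\{\lambda|t|<\nu^2\}$, with $\lambda\geq1$ to be fixed. Outside $\mathcal O$, either $|t|\geq1/(2\lambda)$ or $|z|^2\leq2\lambda|t|$. So the two bounds just proved give $|h|\leq C_\lambda d^\gamma$ there. In $\mathcal O$ we have $\nu\leq d\leq2\nu$, and \eqref{boxh} gives
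$$
\big(\Box_*-(C_0+1)d^{-2}\big)|h|^2\leq Cd^{2\gamma-2}\,.
$$
In $\mathcal O$ the function $v=2\nu^{2\gamma}+\lambda t\,\nu^{2\gamma-2}$ satisfies $\nu^{2\gamma}\leq v\leq2\nu^{2\gamma}$ and
$$
\big(\Box_*-(C_0+1)d^{-2}\big)v\geq(\lambda-C)\nu^{2\gamma-2}\,,
$$
with $C$ independent of $\lambda$. Fix $\lambda$ large. The maximum principle on $\mathcal O\cap\{t\leq t'\}$, for every $t'<0$, yields $|h|^2\leq Cv$ with a constant independent of $t'$. This proves the claim. The interior Schauder estimates now give $\|h\|_{\mathcal X}\leq C$, and we set $\mathcal R_*f=h$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{ThSing}$]
We are free to start the solution close to its singular time, so the choice of $\hat g$ is immaterial. We take $\hat g$ Euclidean on a coordinate ball of radius $6$. For $R$ large, $\hat g_R=R^2\hat g$ is Euclidean on $\{|z|<6R\}$ in the dilated coordinates. Set $d=1$ outside this ball, and define $\mathcal X$ and $\mathcal Y$ on $M\times[-1,0)$ by using the dilated charts of a fixed atlas. The constants below do not depend on $R$.

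For $j=1,\dots,4$, let $\chi_j$ be a cutoff equal to $1$ on $\{|z|\leq jR\}$ and supported in $\{|z|<(j+1)R\}$. Let $\chi_0$ be equal to $1$ on $\{|z|\leq R/2\}$ and supported in $\{|z|<R\}$. All of them are fixed functions of $z/R$ with values in $[0,1]$. Define
$$
\tilde g=\chi_4G_*+(1-\chi_4)\hat g_R\,,\qquad\tilde g'=(1-\chi_0)\tilde g+\chi_0\hat g_R\,.
$$
The error $\mathcal P(\tilde g)$ vanishes for $|z|\leq4R$. By Proposition \ref{shrinker} and scaling, $\|\mathcal P(\tilde g)\|_{\mathcal Y}\leq CR^{-2}$.

Let $\mathcal L$ and $\mathcal L'$ be the linearizations of $\mathcal P$ at $\tilde g$ and $\tilde g'$. Then $\mathcal L=\mathcal L_*$ on $\{|z|<4R\}$, and $\mathcal L=\mathcal L'$ outside $\{|z|<R\}$. The operator $\mathcal L'$ is uniformly parabolic, with scalar principal part, and its coefficients and their derivatives are uniformly bounded. So its solution operator $\mathcal R'$, with zero data at $t=-1$, is uniformly bounded from $C^{\alpha,\alpha/2}$ to $C^{2+\alpha,1+\alpha/2}$. Put
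$$
\mathcal R_0f=\chi_3\,\mathcal R_*(\chi_2f)+(1-\chi_1)\,\mathcal R'\big((1-\chi_2)f\big)\,.
$$
Every term of $\mathcal L\mathcal R_0f-f$ contains a derivative of $\chi_1$ or $\chi_3$, so $\|\mathcal L\mathcal R_0-1\|\leq C/R$. For $R$ large, $\mathcal R=\mathcal R_0(\mathcal L\mathcal R_0)^{-1}$ is a uniformly bounded right inverse of $\mathcal L$.

Let $\mathcal N(h)=\mathcal P(\tilde g+h)-\mathcal P(\tilde g)-\mathcal Lh$. Since $\mathcal P$ is homogeneous under parabolic rescaling and $d^{2\gamma-2}\leq d^{\gamma-2}$, for small $h,h'\in\mathcal X$ we have
$$
\|\mathcal N(h)-\mathcal N(h')\|_{\mathcal Y}\leq C\big(\|h\|_{\mathcal X}+\|h'\|_{\mathcal X}\big)\|h-h'\|_{\mathcal X}\,.
$$
For $R$ large, the map $h\mapsto-\mathcal R\big(\mathcal P(\tilde g)+\mathcal N(h)\big)$ is therefore a contraction of a ball of radius $CR^{-2}$ in $\mathcal X$. Fix such an $R$, and let $h$ be the fixed point.

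Then $g=\tilde g+h$ solves the flow on $[-1,0)$ and is uniformly equivalent to $\hat g$. By Lemma \ref{reg} it is smooth for $t>-1$. We have $|\partial h|\leq Cd^{\gamma-1}\leq C|t|^{(\gamma-1)/2}$. On the other hand, by self-similarity $\max|\partial G_*(\cdot,t)|=c|t|^{-1/2}$ with $c>0$, and the maximum is attained where $|z|\leq C|t|^{1/2}$. Hence $\max_MS$ is comparable to $1/|t|$ on some interval $[-\tau,0)$. A translation in time completes the proof.
\end{proof}

\end{document}
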